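\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Vect}{\operatorname{span}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\astr}{\overline{\operatorname{str}}}
\renewcommand{\setminus}{\smallsetminus}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\LL{\mathbb{L}}
\def\PP{\mathbb{P}}
\def\bfd{\mathbf{d}}
\def\frm{\mathfrak{m}}
\def\frn{\mathfrak{n}}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calP{\mathcal{P}}
\def\calQ{\mathcal{Q}}
\def\eps{\varepsilon}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{Approximate homomorphisms into spaces of forms of arbitrary degree}
\author{Claude}
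\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be an abelian group and $\K$ be a field. A map $f$ from $G$ to the space of forms of degree $d$ over $\K$ is called an
$r$-approximate homomorphism when $f(x+y)-f(x)-f(y)$ always has strength at most $r$, that is, when it is a sum of at most $r$ reducible forms.

Using the inverse theorem for the Gowers norms, Kazhdan and Ziegler proved that such a map lies within bounded strength of a
homomorphism when $G$ is a countable vector space over $\K=\F_p$ and $d<p-1$. They asked whether the bound can be made independent of the field,
and whether the restriction on $p$ can be dropped for multilinear forms.

We answer both questions in the affirmative. A bound that depends only on $d$ and $r$ holds for all abelian groups and
all fields whose characteristic does not divide $d$, whereas no bound holds over any other field.
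For multilinear forms and the partition rank, there is no restriction on the field. The proofs use no Fourier analysis.
\end{abstract}

\section{Introduction}

Let $\K$ be a field and $m$ be a positive integer. Consider the polynomial ring over $\K$ in $m$ countably infinite groups of variables, with its
natural grading by $\N^m$. Its homogeneous elements are called \textbf{forms}. Given $\bfd=(d_1,\dots,d_m) \in \N^m$, we denote by $S_\bfd(\K)$ the space of all
forms of degree $\bfd$, and we set $|\bfd|:=d_1+\cdots+d_m$. We equip $\N^m$ with the product order.

Assume that $|\bfd| \geq 2$. The \textbf{rank} of $P \in S_\bfd(\K)$, denoted by $\rk P$, is the least integer $r$ for which
$$P=P_1Q_1+\cdots+P_rQ_r$$
for some forms $P_i$ and $Q_i$ over $\K$ with non-zero degrees. For $m=1$, this is the Schmidt rank, or \textbf{strength} \cite{AH}.
For $\bfd=(1,\dots,1)$, it is the \textbf{partition rank} of a multilinear form \cite{Naslund}.

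Given a map $f$ from an abelian group $G$ to a vector space, we set
$$\delta f(x,y):=f(x+y)-f(x)-f(y).$$
A map $f : G \rightarrow S_\bfd(\K)$ is called an \textbf{$r$-approximate homomorphism} whenever
$$\forall (x,y) \in G^2, \; \rk \delta f(x,y) \leq r.$$
Two maps $f$ and $h$ are called \textbf{$C$-close} when $\rk(f(x)-h(x)) \leq C$ for all $x \in G$.
A map that is $C$-close to a homomorphism is a $3C$-approximate homomorphism, and the problem is to know whether every
approximate homomorphism arises in this way. There are several reasons to consider it:
\begin{itemize}
\item It is an algebraic counterpart of the stability problem for $\eps$-representations \cite{Kazhdan}.
\item It amounts to computing the first approximate cohomology group of $G$, in the sense of \cite{KZ}.
\item Over finite fields, it is closely tied to the inverse theorem for the Gowers norms \cite{BTZ,TZ}.
\end{itemize}

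Let us review the literature. We write $\astr\, P$ for the strength of a homogeneous polynomial $P$ over an algebraic closure of the ground field.
The reference result in arbitrary degree is the following one.

\begin{theo}[Kazhdan and Ziegler, Theorem 1.4 of \cite{KZ}]\label{KZtheo}
Let $p$ be a prime, $d$ be an integer with $2 \leq d<p-1$, and $V$ be a countable vector space over $\F_p$. For all $r$ there exists $R=R(r,p,d)$ such that,
for every map $f : V \rightarrow S_d(\F_p)$ that satisfies $\astr\, \delta f \leq r$ everywhere, some homomorphism $h$ satisfies
$\astr(f-h) \leq R$ everywhere.
\end{theo}

An example of Tao, which is reported in \cite{KZ}, shows that the conclusion fails when $p=d=2$.
In Question 1.5 of \cite{KZ}, the following is asked:
\begin{enumerate}[(A)]
\item Can $R$ be taken independent of the field?
\item Can the condition $d<p-1$ be dropped when the values of $f$ are multilinear?
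\end{enumerate}
In (B), we understand multilinear forms as tensors, i.e.\ as forms of degree $(1,\dots,1)$ in $d$ groups of variables.

The proof of Theorem \ref{KZtheo} applies the inverse theorem to a function whose Gowers norm is bounded below in terms of $p$.
The resulting bound depends on $p$, even with a quantitative inverse theorem such as the one of \cite{GM}, and the method gives nothing over infinite fields.
Published work in characteristic $0$ has dealt with matrices and with $G=\Z$: see \cite{DESTV} for diagonal matrices and \cite{STV} for symmetric matrices with $r=1$.
Our concern is with arbitrary degrees. Here is the main result.

\begin{theo}\label{maintheo}
Let $\bfd \in \N^m$ be such that $|\bfd| \geq 2$, and let $r \in \N$. There is an integer $C=C(\bfd,r)$ with the following property.
Let $G$ be an abelian group, and $\K$ be a field in which at least one of $d_1,\dots,d_m$ is non-zero.
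Then, every $r$-approximate homomorphism from $G$ to $S_\bfd(\K)$ is $C$-close to a homomorphism.
\end{theo}

We shall also see that the provision on $\K$ is necessary (Theorem \ref{sharptheo}). Thus, for the strength, the relevant condition is that the characteristic should not
\emph{divide} the degree: cubic forms over $\F_2$ are covered, for instance. Positive answers to (A) and (B) are derived in Theorem \ref{KZanswer}.
Kazhdan and Ziegler ask in addition whether $R$ can be taken linear in $r$. We do not settle that question:
our proof uses an ultraproduct and gives no explicit value for $C$.

Some steps of the proof resemble the quotient space technique of de Seguins Pazzis \cite{dSPRC1,dSPquasi}. In order to prove that a quasi-range-compatible map is local, he
solves the problem modulo two or three independent lines, chosen away from an exceptional subspace, and then he compares the solutions.
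None of his theorems applies to our problem, but we make similar comparisons, with lines replaced by subspaces that are attached to random elements of $G$.
A main ingredient is a theorem of Erman, Sam and Snowden \cite{ESS1,ESS2}. It turns forms of bounded rank into a tower of tensor products, in which
such quotients can be taken.

Section \ref{techniques} contains the general tools. The core of the argument is Section \ref{tensorsection}, which deals with one tensor product.
Theorem \ref{maintheo} and its converse are proved in Section \ref{formsection}, and questions (A) and (B) are answered in Section \ref{KZsection}.

\section{Ultraproduct and quotient space techniques}\label{techniques}

\subsection{Ultraproducts and measures}

We fix a non-principal ultrafilter on $\N$, a sequence $(\K_n)$ of fields and a sequence $(G_n)$ of abelian groups.
Until the end of Section \ref{tensorsection}, their ultraproducts are denoted by $\K$ and $G$.
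Ultraproducts of sets, or of maps, are called \textbf{internal}.
Besides \L o\'s's theorem, we use two standard facts.
\begin{itemize}
\item \emph{Saturation:} if an internal set is covered by countably many internal sets, then it is covered by finitely many of them.
\item \emph{Internal choice:} every internal surjection has an internal section.
\end{itemize}
A countable union of internal subsets of an internal set is called \textbf{$\sigma$-internal}. Such sets are
stable under countable unions, finite intersections, inverse images under internal maps, and projections.

Being abelian, $G_n$ has a translation-invariant mean $M_n$. We equip $G_n^j$ with the iterated mean
$$\phi \longmapsto M_n\bigl(t_1 \mapsto M_n(t_2 \mapsto \cdots M_n(t_j \mapsto \phi(t_1,\dots,t_j))\cdots)\bigr).$$
The limit along the ultrafilter is a finitely additive probability on the internal subsets of $G^j$. By Loeb's construction \cite{Loeb}, it extends to
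a countably additive probability $\PP$ on the $\sigma$-algebra that they generate, and every measurable set includes internal sets whose measure is arbitrarily close to its own.
Writing $S_t:=\{t' : (t,t') \in S\}$, we have the following properties.
\begin{enumerate}[(P1)]
\item If $S \subset G^i \times G^j$ is measurable, then $\PP(S)=\int \PP(S_t)\,d\PP(t)$.
\item The translations of $G^j$, and the maps that delete some coordinates, preserve $\PP$.
\item If $Y$ is internal and $S \subset Y \times G^j$ is $\sigma$-internal, then $\{y \in Y : \PP(S_y)>\tau\}$ is $\sigma$-internal for every real number $\tau$.
\end{enumerate}
Indeed, (P1) and (P2) hold for internal sets by the definition of the iterated mean, and they extend to measurable sets by the monotone class theorem.
For (P3), write $S$ as the union of an increasing sequence $(S^i)_{i \geq 1}$ of internal sets: then, $\PP(S_y)>\tau$ if and only if the internal mean of $S^i_y$ is at least $\tau+1/i$ for some $i$.

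Note that (P1) is available only in the stated order. We shall never exchange two integrations.

\begin{lemma}[Selection Lemma]\label{selection}
Let $T_1,\dots,T_q$ be pairwise disjoint measurable subsets of $G^j$, let $Y$ be an internal vector space, and let $S^1,\dots,S^q$ be $\sigma$-internal subsets of $G^j \times Y$.
Assume that $S^i_t \neq \emptyset$ for all $i$ and all $t \in T_i$. Let $\eps>0$. Then, there are internal sets $T'_i \subset T_i$ with $\sum_i \PP(T_i \setminus T'_i)<\eps$, and an internal map
$\psi : G^j \rightarrow Y$, such that $\psi(t) \in S^i_t$ for all $t \in T'_i$ and $\psi$ vanishes outside of the sets $T'_i$.
\end{lemma}

\begin{proof}
Write $S^i$ as an increasing union of internal sets. By countable additivity, the projection of one of them covers $T_i$ up to a set of arbitrarily small measure.
Take for $T'_i$ a large internal subset of the part of $T_i$ that is covered, and use internal choice.
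\end{proof}

The lemma also applies when the object to be selected is a list of vectors whose length is finite but unspecified: by countable additivity, one length suffices outside of a
set of small measure, shorter lists being completed with zeros.

\subsection{Definable maps and families}

\begin{Def}
A \textbf{$\sigma$-space} is a quotient $U=E/E'$, where $E' \subset E$ are $\sigma$-internal linear subspaces of an internal vector space over $\K$.
Let $U$ and $W$ be $\sigma$-spaces.
\begin{itemize}
\item A map $G^j \rightarrow U$ is \textbf{definable} when it is induced by an internal map with values in $E$.
\item A family $(X(t))_{t \in G^j}$ of subspaces of $U$ is definable when there are definable maps $u_1,\dots,u_\ell$ such that $X(t)=\Vect(u_1(t),\dots,u_\ell(t))$ for all $t$.
\item A map $G^j \rightarrow U \otimes W$ is definable when it reads $t \mapsto \sum_{i=1}^\ell u_i(t) \otimes w_i(t)$ for some definable maps $u_i$ and $w_i$.
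\end{itemize}
\end{Def}

Spans, dimensions and tensor products are the ordinary ones over $\K$, and $\ell$ is an ordinary integer.
Constant maps, and constant families of finite-dimensional subspaces, are definable. If $U_0$ is a finite-dimensional subspace of $U$, then $U/U_0$ is a $\sigma$-space with the same $E$,
so that definable objects lift from $U/U_0$ to $U$.

The condition $u_0 \in \Vect(u_1,\dots,u_\ell)$ is $\sigma$-internal in terms of representatives of these vectors, since it states that some linear combination lies in $E'$.
Hence, so is the condition $\dim (X+D)/D \leq i$ in terms of finite spanning lists of $X$ and $D$. In particular, the dimension of a definable family is a measurable function, and
so is the dimension of the intersection of two definable families.

Likewise, the condition $\sum_i u_i \otimes w_i \in U \otimes X$ is $\sigma$-internal. Indeed, by extracting a basis from the list $(u_i)$, one sees that it holds if and only if
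there are scalars $\lambda_{i,j}$ such that $u_i=\sum_j \lambda_{i,j} u_j$ for all $i$ and $\sum_i \lambda_{i,j} w_i \in X$ for all $j$.
Taking $X=\{0\}$, we find that the equality of two tensors is a $\sigma$-internal condition, and hence the tensor rank of a definable map is a measurable function.
These remarks account for the measurability of the sets that are considered below.

\subsection{Exceptional subspaces}

The next two lemmas provide independent subspaces. They are proved by a dimension decrement, in the manner of the regularity lemmas (see \cite{ElekSzegedy} for regularity in ultraproducts).

\begin{Def}
Let $(X(t))_{t \in G^j}$ be a definable family of subspaces of $U$, and let $\eps>0$. A finite-dimensional subspace $D$ of $U$ is called \textbf{$\eps$-exceptional} for $X$ when,
for every finite-dimensional subspace $Y$ of $U$,
$$\PP\bigl\{t : \; X(t) \cap (Y+D) \subset D\bigr\}>1-\eps.$$
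\end{Def}

\begin{lemma}\label{exceptional}
Let $\eps>0$.
\begin{enumerate}[(a)]
\item Every definable family has an $\eps$-exceptional subspace.
\item Let $X(a,t)$ be a definable family indexed by $G \times G^j$. There is a definable family $(D(a))_{a \in G}$ such that
$D(a)$ is $\eps$-exceptional for $X(a,-)$ for all $a$ in a set of measure greater than $1-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite-dimensional subspace $D$, set
$$c(D):=\int \dim \bigl((X(t)+D)/D\bigr)\, d\PP(t),$$
and choose $D$ such that $c(D)<\inf c+\eps$. For every $Y$, the function
$$t \mapsto \dim \bigl(X(t) \cap (Y+D)\bigr)-\dim \bigl(X(t) \cap D\bigr)$$
takes its values in $\N$, and its integral is $c(D)-c(Y+D)<\eps$. This proves (a).

For (b), define $c(a,D)$ in the same way, and set $c_0(a):=\inf_D c(a,D)$. If $\ell$ bounds the dimension of $X$, then
$$c(a,D)=\ell-\sum_{i=0}^{\ell-1} \PP\bigl\{t : \dim (X(a,t)+D)/D \leq i\bigr\}.$$
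By (P3), the condition $c(a,D)<\tau$ is $\sigma$-internal in terms of $a$ and of a spanning list of $D$. In particular, $c_0$ is measurable.
Split $G$ into finitely many measurable sets, on each of which $c_0$ ranges in some interval $[\tau-\eps,\tau)$, and use the Selection Lemma to obtain $c(a,D(a))<\tau$ there, outside of a set of total measure less than $\eps$.
\end{proof}

\begin{lemma}\label{twovariables}
Let $X(z,z')$ be a definable family of subspaces of $U$ indexed by $G^2$, and let $\eps>0$. There is a definable family $(A(z))_{z \in G}$ such that,
for all definable families $Y_1$ and $Y_2$ indexed by $G$, the inclusion
$$X(z,z') \cap \bigl(Y_1(z)+Y_2(z')\bigr) \subset A(z)+A(z')$$
holds on a set of measure greater than $1-\eps$.
\end{lemma}

\begin{proof}
Among the definable families, choose $A$ so that the integral of $\dim\bigl(X(z,z') \cap (A(z)+A(z'))\bigr)$ differs from its supremum by less than $\eps$.
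Then, compare $A$ with $A+Y_1+Y_2$ as in the previous proof.
\end{proof}

\subsection{Comparing quotients}

We shall often use the identity
$$(U \otimes W_1) \cap (U \otimes W_2)=U \otimes (W_1 \cap W_2).$$
The following lemma is analogous to the comparison of three quotients from \cite{dSPquasi}.

\begin{lemma}\label{threequotients}
Let $W_1,W_2$ be subspaces of $W$, and $T_1,T_2$ be tensors such that $T_1-T_2 \in U \otimes (W_1+W_2)$. Then, there exists $T \in U \otimes W$ with the following property:
if the sum $W_1+W_2+W_3$ is direct and $T_3-T_i \in U \otimes (W_i+W_3)$ for all $i \in \{1,2\}$, then $T_3-T \in U \otimes W_3$.
\end{lemma}

\begin{proof}
We can choose $T$ such that $T-T_i \in U \otimes W_i$ for all $i \in \{1,2\}$. Then, $T_3-T$ belongs to both $U \otimes (W_1+W_3)$ and $U \otimes (W_2+W_3)$, whereas
$(W_1+W_3) \cap (W_2+W_3)=W_3$.
\end{proof}

\section{Maps with values in a tensor product}\label{tensorsection}

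\subsection{Statement of the results}

In this section, $U$ and $W$ are $\sigma$-spaces.

\begin{prop}\label{tensorprop}
Let $\varphi : G \rightarrow U \otimes W$ be a map such that $\delta \varphi$ is definable. Then, there are finite-dimensional subspaces $U_0 \subset U$ and $W_0 \subset W$,
and a definable map $\xi : G \rightarrow U \otimes W$, such that
$$\delta(\varphi+\xi)(x,y) \in U_0 \otimes W+U \otimes W_0$$
for all $(x,y)$ in a set of measure greater than $\frac{99}{100}\cdot$
\end{prop}

The map $\varphi$ itself is not assumed to be definable. The whole content of the proposition is that the correction $\xi$ is definable.

\begin{prop}\label{tensorhom}
Let $\psi : G \rightarrow U \otimes W$ be a definable homomorphism. Then, there are finite-dimensional subspaces $U_0 \subset U$ and $W_0 \subset W$ such that
$\psi(G) \subset U_0 \otimes W+U \otimes W_0$.
\end{prop}

\subsection{Proof of Proposition \ref{tensorprop}}

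We fix a small $\eps>0$. We say that a property holds for \textbf{most} values of some variables when it holds on a measurable set of measure at least $1-\theta(\eps)$,
where the function $\theta$ tends to $0$ at $0$ and depends only on the place in the proof. By (P1) and Markov's inequality,
a measurable property holds for most $(t,t')$ if and only if, for most $t$, it holds for most $t'$.

Subtracting a constant from $\varphi$, we can assume that $\varphi(0)=0$. Set
\begin{align*}
e(z,z') & :=\varphi(z')-\varphi(z)-\varphi(z'-z)=\delta\varphi(z,z'-z), \\
\kappa(x,s,t) & :=\delta \varphi(x,t)-\delta \varphi(s,x+t-s).
\end{align*}
Both maps are definable. Expanding both sides shows that, for all $a,b,s,t$ in $G$,
\begin{equation}\label{square}
e(a,b)+e(b,b+t)-e(a,a+s)-e(a+s,b+t)=\kappa(b-a,s,t).
\end{equation}
What matters is that the right-hand side depends on $a$ and $b$ only through $b-a$.

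Write $e=\sum_{i=1}^\ell u_i \otimes w_i$ with definable maps $u_i$ and $w_i$, and set
$$\calP(z,z'):=\Vect\bigl(u_1(z,z'),\dots,u_\ell(z,z')\bigr) \subset U.$$
Choose also a definable family $\calQ$ of subspaces of $W$ such that $\kappa(x,s,t) \in U \otimes \calQ(x,s,t)$ for all $x,s,t$.

Applying Lemma \ref{twovariables} to $\calP$ and to $\calQ(0,-,-)$, we obtain definable families $A(z) \subset U$ and $B(s) \subset W$.
By Lemma \ref{exceptional}, each of them has an $\eps$-exceptional subspace. It suffices to prove the proposition in the quotients of $U$ and $W$ by these two subspaces.
The conclusion of Lemma \ref{twovariables} passes to the quotients, as is seen by adding the exceptional subspace to $Y_1$.
Hence, we can assume that:
\begin{enumerate}[(i)]
\item For every finite-dimensional subspace $Y$ of $U$, one has $A(z) \cap Y=\{0\}$ for most $z$. The same holds for $B$ in $W$.
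\item For all definable families $Y_1$ and $Y_2$ in $U$, one has
$$\calP(z,z') \cap \bigl(Y_1(z)+Y_2(z')\bigr) \subset A(z)+A(z')$$
for most $(z,z')$. The same holds for $\calQ(0,-,-)$ and $B$ in $W$.
\end{enumerate}

Next, we build a first correction, which depends on an auxiliary variable. Set
$$X(a,z):=\calP(a,z)+A(z),$$
and let $D(a)$ be given by point (b) of Lemma \ref{exceptional} for this family.
By (i), we have $D(a) \cap A(z)=\{0\}$ for most $(a,z)$. For such a pair, take the first subset $I$ of $\{1,\dots,\ell\}$, in some fixed order, for which the vectors $u_i(a,z)$ with $i \in I$
form a basis of $\calP(a,z)$ modulo $D(a)+A(z)$. It depends measurably on $(a,z)$.
Choose an endomorphism $\Pi_{a,z}$ of $U$ that is the identity on $D(a)$ and vanishes on $A(z)$ and at those vectors.
Once $I$ is given, the coefficients that express $u_1(a,z),\dots,u_\ell(a,z)$ in the direct sum
$$D(a) \oplus A(z) \oplus \Vect\bigl(u_i(a,z)\bigr)_{i \in I}$$
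are subject to a $\sigma$-internal condition. Therefore, the Selection Lemma yields a definable map $\gamma : G^2 \rightarrow U \otimes W$ such that
\begin{equation}\label{defgamma}
\gamma(a,z)=(\Pi_{a,z} \otimes \mathrm{id})\, e(a,z)
\end{equation}
for most $(a,z)$.

We can now fix a measurable set that contains most elements of $G$, and whose elements $a$ are such that $D(a)$ is $\eps$-exceptional for $X(a,-)$ and
\eqref{defgamma} holds for most $z$. These elements will be called \textbf{good}. Set
$$\Gamma(a,s):=\gamma(a,a+s).$$

\begin{claim}\label{claim1}
Let $a$ and $b$ be good. For most $(s,t)$,
$$e(a,b)+\Gamma(b,t)-\Gamma(a,s) \in U \otimes \calQ(b-a,s,t).$$
\end{claim}

\begin{proof}
By (P2), we can work with the variables $z:=a+s$ and $z':=b+t$. Set
$$L_0:=\calP(a,b)+D(a)+D(b), \quad L_1:=L_0+X(a,z), \quad L_2:=L_1+X(b,z').$$
For most $(z,z')$, identity \eqref{defgamma} holds at $(a,z)$ and at $(b,z')$, and
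$$X(a,z) \cap L_0 \subset D(a), \quad X(b,z') \cap L_1 \subset D(b), \quad \calP(z,z') \cap L_2 \subset A(z)+A(z').$$
Indeed, the first inclusion holds for most $z$ because $a$ is good. For every $z$, the second one holds for most $z'$ because $b$ is good. The third one follows from (ii).

These inclusions allow us to define a linear map $\Pi$ in four steps: it is the identity on $L_0$, it agrees with $\Pi_{a,z}$ on $X(a,z)$, it agrees with $\Pi_{b,z'}$ on $X(b,z')$,
and it vanishes on $\calP(z,z')$. The last step is legitimate because the map obtained on $L_2$ vanishes on both $A(z)$ and $A(z')$.
Extend $\Pi$ to $U$ and apply $\Pi \otimes \mathrm{id}$ to \eqref{square}. The left-hand side becomes $e(a,b)+\gamma(b,z')-\gamma(a,z)$, and the right-hand side remains in $U \otimes \calQ(b-a,s,t)$.
\end{proof}

We now remove the auxiliary variable by comparing three quotients of $W$.

\begin{claim}\label{claim2}
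Let $a$ be good. There is a tensor $\eta(a) \in U \otimes W$ such that $\Gamma(a,s)-\eta(a) \in U \otimes B(s)$ for most $s$.
\end{claim}

\begin{proof}
As $e(a,a)=0$, Claim \ref{claim1} shows that $\Gamma(a,t)-\Gamma(a,s) \in U \otimes \calQ(0,s,t)$ for most $(s,t)$.
On the other hand, there is a definable family $Y$ such that $\Gamma(a,s) \in U \otimes Y(s)$ for all $s$. By (ii), it follows that
\begin{equation}\label{pairs}
\Gamma(a,t)-\Gamma(a,s) \in U \otimes \bigl(B(s)+B(t)\bigr)
\end{equation}
for most $(s,t)$. Using (P2) and (i), we deduce that, for most $(s_1,s_2,s_3)$, relation \eqref{pairs} holds at the three pairs $(s_i,s_j)$ with $i<j$, and the sum
$B(s_1)+B(s_2)+B(s_3)$ is direct. Fix $(s_1,s_2)$ so that this is true for most $s_3$, and apply Lemma \ref{threequotients} with $T_i:=\Gamma(a,s_i)$ and $W_i:=B(s_i)$.
\end{proof}

Claim \ref{claim2} states that a certain probability exceeds a threshold that is close to $1$ and does not depend on $a$. By (P3), this is a $\sigma$-internal condition on $a$ and on the vectors with which $\eta(a)$ is written.
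By the Selection Lemma, after discarding a set of good elements of measure less than $\eps$, we can assume that $\eta : G \rightarrow U \otimes W$ is definable.
Set $H:=\varphi+\eta$ and
$$T(a,b):=H(b)-H(a)-\varphi(b-a)=e(a,b)+\eta(b)-\eta(a).$$
Let $D'(x)$ be given by point (b) of Lemma \ref{exceptional} for the family
$$X'(x,s,t):=\calQ(x,s,t)+B(s)+B(t).$$
Discarding another small set, we can assume that $D'(x)$ is $\eps$-exceptional for $X'(x,-,-)$ whenever $x$ is good.

\begin{claim}\label{claim3}
If $a$, $x$ and $a+x$ are good, then $T(a,a+x) \in U \otimes D'(x)$.
\end{claim}

\begin{proof}
Choose a finite-dimensional subspace $Y$ of $W$ such that $T(a,a+x) \in U \otimes Y$. For most $(s,t)$, we have $X'(x,s,t) \cap Y \subset D'(x)$, and
Claims \ref{claim1} and \ref{claim2} show that $T(a,a+x) \in U \otimes X'(x,s,t)$. As $\eps$ is small, some pair $(s,t)$ satisfies both conditions.
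\end{proof}

To conclude, we compare two quotients. Let $W_0$ be an $\eps$-exceptional subspace for $D'$, and fix a good element $a$.
By (P1) and (P2), for most $(x,y)$ the five elements $x$, $y$, $a+x$, $a+y$ and $a+x+y$ are good, and $D'(x) \cap D'(y) \subset W_0$.
Since $G$ is abelian, the tensor
$$\Delta(x,y):=H(a+x+y)-H(a+x)-H(a+y)+H(a)$$
can be written in two ways:
$$\Delta(x,y)=T(a+y,a+y+x)-T(a,a+x)=T(a+x,a+x+y)-T(a,a+y).$$
By Claim \ref{claim3}, it vanishes modulo $U \otimes D'(x)$ and modulo $U \otimes D'(y)$. Hence, $\Delta(x,y) \in U \otimes W_0$ for most $(x,y)$.

Finally, the map $\xi : x \mapsto T(a,a+x)$ is definable, and $(\varphi+\xi)(x)=H(a+x)-H(a)$ for all $x$. Therefore, $\delta(\varphi+\xi)=\Delta$.
Taking $\eps$ small enough completes the proof of Proposition \ref{tensorprop}.

\subsection{Proof of Proposition \ref{tensorhom}}

Choose definable families $A$ and $B$, of dimension at most $\ell$, such that $\psi(x) \in A(x) \otimes B(x)$ for all $x$. Set $\eps:=\frac{1}{4(\ell+1)}$,
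and replace $U$ and $W$ with their quotients by $\eps$-exceptional subspaces for $A$ and $B$. We have to prove that $\psi$ is now zero.

Denote by $\rho(x)$ the tensor rank of $\psi(x)$, and assume that $\rho(g) \geq 1$ for some $g \in G$.
Outside of a set of measure less than $2\eps$, we have $A(x) \cap A(g)=\{0\}$ and $B(x) \cap B(g)=\{0\}$, whence $\rho(x+g)=\rho(x)+\rho(g)$.
As $0 \leq \rho \leq \ell$, the invariance of $\PP$ leads to
$$0=\int \bigl(\rho(x+g)-\rho(x)\bigr)\,d\PP(x) \geq 1-2\eps-2\eps \ell=\frac{1}{2},$$
which is absurd.

\section{Maps with values in a space of forms}\label{formsection}

\subsection{Main results}

In this section, we prove Theorem \ref{maintheo} together with two complements. Throughout, $|\bfd| \geq 2$.
The first complement describes the difference between two homomorphisms that are close to the same map. It is a field-independent counterpart of the uniqueness statement in \cite{KZ}.

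\begin{theo}\label{uniquetheo}
For all $r \in \N$, there is an integer $C'=C'(\bfd,r)$ with the following property. Let $G$ and $\K$ be as in Theorem \ref{maintheo}, and
$h : G \rightarrow S_\bfd(\K)$ be a homomorphism whose values have rank at most $r$. Then, $h(G)$ is included in an ideal that is generated by at most $C'$ forms whose degrees
$\lambda$ satisfy $0<\lambda<\bfd$.
\end{theo}

The second one shows that the provision on the field in Theorem \ref{maintheo} is optimal.

\begin{theo}\label{sharptheo}
Let $\K$ be a field whose characteristic $p>0$ divides all of $d_1,\dots,d_m$. Then, there is a $2$-approximate homomorphism from $\F_p^{(\N)}$ to $S_\bfd(\K)$ that,
whatever the integer $C$, is $C$-close to no homomorphism.
\end{theo}

The example is built on the addition cocycle of Witt vectors. Consider the polynomials with integer coefficients
$$\Omega(\zeta_1,\dots,\zeta_n):=\frac{1}{p}\Bigl(\bigl(\textstyle\sum_i \zeta_i\bigr)^p-\sum_i \zeta_i^p\Bigr).$$
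Choose square-free monomials $q_0,q_1,\dots$ of degree $\bfd/p$ in pairwise disjoint sets of variables, leaving infinitely many variables unused. For $x \in \F_p^{(\N)}$, set
\begin{equation}\label{witt}
f(x):=\Omega(x_0q_0,x_1q_1,\dots) \in S_\bfd(\K).
\end{equation}
From the definition of $\Omega$, and since $\alpha^p=\alpha$ for all $\alpha \in \F_p$, one obtains
$$\delta f(x,y)=\Omega\Bigl(\sum_i x_iq_i,\sum_i y_iq_i\Bigr)-\Bigl(\sum_i \Omega(x_i,y_i)\,q_i\Bigr)^p.$$
The first term is a multiple of $\sum_i x_iq_i$. Thus, $f$ is a $2$-approximate homomorphism. We will see in Section \ref{sharpproof} that it is close to no homomorphism.

\subsection{The reduction to tensor products}\label{reduction}

Let $(\K_n)$ and $(G_n)$ have ultraproducts $\K$ and $G$. For $\lambda \in \N^m$, denote by $R_\lambda$ the ultraproduct of the spaces $S_\lambda(\K_n)$. Set
$$R:=\bigoplus_{\lambda \in \N^m} R_\lambda \quad \text{and} \quad \frm:=\bigoplus_{\lambda \neq 0} R_\lambda.$$
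An element of $R_\bfd$ belongs to $\frm^2$ if and only if it is represented by a sequence of forms of bounded rank.
For the total degree, $R$ is the graded ultraproduct of polynomial rings in countably many variables over the fields $\K_n$.
The following theorem was proved in \cite{ESS1} for perfect fields, and in \cite{ESS2} for arbitrary ones.

\begin{theo}[Erman, Sam and Snowden]\label{ESStheo}
The graded $\K$-algebra $R$ is a polynomial ring. In other words, every set of homogeneous elements of $\frm$ that lifts a basis of $\frm/\frm^2$ is algebraically independent and generates $R$.
\end{theo}

We fix such a set $\calB$, consisting of elements that are homogeneous for the grading by $\N^m$. An ideal $J$ of $R$ will be called \textbf{small} when it is generated by finitely many elements of
$\calB$ whose degrees $\lambda$ satisfy $0<\lambda<\bfd$. In that case, $J_\bfd$ is an internal linear subspace of $R_\bfd$, and it is included in $\frm^2$.

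\begin{lemma}\label{linearization}
Assume that $d_1 \neq 0$ in $\K$. Let $k \geq 2$, and $J$ be a small ideal. Denote by $\pi$ the canonical projection of $R_\bfd$ onto $M:=R_\bfd/(\frm^{k+1}+J)_\bfd$.
There are $\sigma$-spaces $U$ and $W$, and linear maps $\mu : U \otimes W \rightarrow M$ and $\nu : M \rightarrow U \otimes W$, such that:
\begin{enumerate}[(a)]
\item If $\Phi : G^j \rightarrow R_\bfd$ is internal with values in $\frm^k+J$, then $\nu \pi \Phi$ is definable and $\mu \nu \pi \Phi=\pi \Phi$.
\item If $\xi : G \rightarrow U \otimes W$ is definable, then $\mu \xi=\pi \Xi$ for some internal map $\Xi : G \rightarrow R_\bfd$ with values in $\frm^2$.
\item If $U_0 \subset U$ and $W_0 \subset W$ are finite-dimensional, then $\mu(U_0 \otimes W+U \otimes W_0) \subset \pi(J'_\bfd)$ for some small ideal $J' \supset J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
$$U:=\bigoplus_{0<\lambda<\bfd} \bigl(\frm/(\frm^2+J)\bigr)_\lambda \quad \text{and} \quad
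W:=\bigoplus_{0<\lambda<\bfd} \bigl((\frm^{k-1}+J)/(\frm^k+J)\bigr)_\lambda.$$
These are $\sigma$-spaces, since the sums of a given number of products of given degrees form an internal set.
Multiplying, and then taking the component of degree $\bfd$, gives a well-defined linear map $\mu : U \otimes W \rightarrow M$.
Point (b) is clear. For (c), take representatives of bases of $U_0$ and $W_0$, and add to the generators of $J$ the finitely many elements of $\calB$ that occur in them.

Set $N:=\pi\bigl((\frm^k+J)_\bfd\bigr)$. By Theorem \ref{ESStheo}, the monomials of degree $\bfd$ with exactly $k$ factors in $\calB \setminus J$ yield a basis of $N$.
Hence, multiplication is an isomorphism from the component of degree $\bfd$ of $\Sym^k U$ onto $N$.
We can therefore define a linear map $\nu$ on $N$ by
\begin{equation}\label{section}
\nu\bigl(\pi(P_1\cdots P_k)\bigr)=\sum_{i=1}^k \frac{\deg_1 P_i}{d_1}\; [P_i] \otimes \Bigl[\prod_{i' \neq i} P_{i'}\Bigr].
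\end{equation}
Here, $P_1,\dots,P_k$ are arbitrary homogeneous elements of $\frm$ whose degrees add up to $\bfd$, the symbol $\deg_1$ stands for the first entry of the degree, and the brackets denote classes in $U$ and $W$.
The coefficients in \eqref{section} add up to $1$, and hence $\mu \nu$ is the identity on $N$. We extend $\nu$ linearly to $M$ in an arbitrary way.

Let $\Phi$ be as in (a). By saturation, there is an integer $\ell$ such that every value of $\Phi$ is congruent modulo $J_\bfd$ to a sum of products $P_1\cdots P_k$, with $\ell$ products
(possibly zero) for each of the finitely many possible lists of degrees. By internal choice, the factors can be given by internal maps. Then, \eqref{section} shows that $\nu \pi \Phi$ is definable.
\end{proof}

The division by $d_1$ in \eqref{section} is the only place where the assumption on the characteristic is used in the proof of Theorem \ref{maintheo}.

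\subsection{Proof of Theorem \ref{maintheo}}

Assume that the result fails for some $\bfd$ and $r$. For every $n$, we find an abelian group $G_n$, a field $\K_n$ in which some $d_i$ is non-zero, and an $r$-approximate homomorphism
$f_n : G_n \rightarrow S_\bfd(\K_n)$ that is $n$-close to no homomorphism. We use the notation of Section \ref{reduction}. Permuting the groups of variables, we can assume that $d_1 \neq 0$ in $\K$.
Denote by $f : G \rightarrow R_\bfd$ the ultraproduct of the maps $f_n$.

\begin{claim}\label{inductionclaim}
For all $k \geq 2$, there is a small ideal $J$ and an internal map $F : G \rightarrow R_\bfd$ such that $F-f$ takes its values in $\frm^2$, and $\delta F$ takes its values in $\frm^k+J$.
\end{claim}

\begin{proof}
For $k=2$, take $F=f$ and $J=\{0\}$. Assume that $F$ and $J$ have been found for some $k$, and apply Lemma \ref{linearization}.
The map $\varphi:=\nu \pi F$ satisfies $\delta \varphi=\nu \pi \delta F$, which is definable. Let $U_0$, $W_0$ and $\xi$ be given by Proposition \ref{tensorprop}, and then
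$\Xi$ and $J'$ be given by points (b) and (c) of Lemma \ref{linearization}. Set
$$H:=F+\Xi \quad \text{and} \quad Z:=(\frm^{k+1}+J')_\bfd.$$
Then, $H$ is internal, $H-f$ takes its values in $\frm^2$, and $\pi \delta H=\mu\, \delta(\varphi+\xi)$. Hence, $\delta H(x,y) \in Z$ with probability greater than $\frac{99}{100}\cdot$

It remains to pass from most pairs to all pairs, which is done with the self-correction argument of Blum, Luby and Rubinfeld \cite{BLR}.
By (P1), there is an internal set $T \subset G$ with $\PP(T)>\frac{1}{2}$ such that
$$\forall x \in T, \quad \PP\bigl\{y : \delta H(x,y) \in Z\bigr\}>\frac{9}{10}\cdot$$
For all $g \in G$, the set $T \cap (T-g)$ is non-empty. By internal choice, we find an internal map $g \mapsto x_g$ such that $x_g$ and $x_g+g$ always belong to $T$. Set
$$F'(g):=H(x_g+g)-H(x_g).$$
As $H-f$ and $\delta f$ take their values in $\frm^2$, so does $F'-f$. Moreover,
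$$H(z+g)-H(z)-F'(g)=\delta H(x_g+g,z-x_g)-\delta H(x_g,z-x_g).$$
Hence, for each $g$, the congruence $F'(g) \equiv H(z+g)-H(z)$ modulo $Z$ holds for all $z$ in a set of measure greater than $\frac{4}{5}\cdot$
Given $g$ and $g'$ in $G$, we can therefore find a single $z$ such that, modulo $Z$,
\begin{align*}
F'(g) & \equiv H(z+g)-H(z), \\
F'(g') & \equiv H(z+g+g')-H(z+g), \\
F'(g+g') & \equiv H(z+g+g')-H(z).
\end{align*}
Thus, $\delta F'(g,g') \in Z$, and the pair $(F',J')$ qualifies for $k+1$.
\end{proof}

Apply Claim \ref{inductionclaim} with $k=|\bfd|+1$. Then, $(\frm^k)_\bfd=\{0\}$, and hence $\delta F$ takes its values in $J_\bfd$.
As $J_\bfd$ is an internal linear subspace, it is the kernel of an internal linear projection $\varpi$ of $R_\bfd$. The map $h:=\varpi \circ F$ is an internal homomorphism, and
$f-h$ takes its values in $\frm^2$ because $J_\bfd \subset \frm^2$. By saturation, there is an integer $C$ such that every value of $f-h$ has rank at most $C$.
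By \L o\'s's theorem, $f_n$ is $C$-close to a homomorphism for infinitely many $n$. This contradicts the choice of the maps $f_n$, and Theorem \ref{maintheo} is proved.

\subsection{Proof of Theorem \ref{uniquetheo}}

Again, we take the ultraproduct of a sequence of counter-examples, the $n$-th of which defeats the value $C'=n$, and we assume that $d_1 \neq 0$ in $\K$.
This gives an internal homomorphism $h : G \rightarrow R_\bfd$ with values in $\frm^2$.

Assume that $h(G) \subset \frm^k+J$ for some $k \geq 2$ and some small ideal $J$. With the notation of Lemma \ref{linearization}, the map $\nu \pi h$ is a definable homomorphism.
Applying Proposition \ref{tensorhom} to it, and then composing with $\mu$, we find a small ideal $J'$ such that $h(G) \subset \frm^{k+1}+J'$.
By induction, $h(G) \subset J_\bfd$ for some small ideal $J$. By \L o\'s's theorem, this contradicts the choice of the counter-examples.

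\subsection{Proof of Theorem \ref{sharptheo}}\label{sharpproof}

Assume that the map $f$ from \eqref{witt} is $C$-close to a homomorphism $h$. For every $i$, write $q_i=t_ic_i$, where $t_i$ is one of the variables of $q_i$.
Introduce $p$ new groups of variables $(v_{1,i})_i,\dots,(v_{p,i})_i$, and gather all the old variables other than the $t_i$'s into one further group.
For $P \in S_\bfd(\K)$, substitute $v_{1,i}+\cdots+v_{p,i}$ for $t_i$, for all $i$, and denote by $\Theta(P)$ the component of degree
$$\bfd':=(1,\dots,1,|\bfd|-p)$$
of the result. The map $\Theta$ is linear. A product of two forms is mapped to a sum of $2^p$ such products, one for each subset of the new groups, whence $\rk \Theta(P) \leq 2^p \rk P$.

Denote by $\iota$ the substitution $v_{j,i} \mapsto t_i$. Then, $\iota\Theta(P)$ is the product of $p!$ with the part of $P$ that has degree $p$ in the $t_i$'s. Hence, $\iota \Theta=0$.

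Computing over $\Z$ and using $(p-1)! \equiv -1$ modulo $p$, we find
$$\Theta(f(x))=\Lambda(x)-\prod_{j=1}^p \Bigl(\sum_i x_i\,v_{j,i}\,c_i\Bigr), \quad \text{where} \quad \Lambda(x):=\sum_i x_i\, c_i^p \prod_{j=1}^p v_{j,i}.$$
Thus, $L:=\Lambda-\Theta h$ is a homomorphism into $S_{\bfd'}(\K)$ whose values have rank at most $2^pC+1$.
The first entry of $\bfd'$ equals $1$, so Theorem \ref{uniquetheo} applies: the values of $L$ lie in an ideal that is generated by finitely many forms of non-zero degree.
On the other hand, $\iota L(x)=\sum_i x_i q_i^p$. Therefore, all the monomials $q_i^p$ belong to an ideal that is generated by finitely many polynomials with no constant term.
Setting to zero the finitely many variables of these polynomials annihilates that ideal, yet it leaves $q_i^p$ unchanged for large $i$. This contradiction proves Theorem \ref{sharptheo}.

\section{The questions of Kazhdan and Ziegler}\label{KZsection}

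\subsection{The result}

In \cite{KZ}, the strength is computed over an algebraic closure, while the homomorphism must be defined over the ground field.
The following statement follows these conventions, and it answers questions (A) and (B).

\begin{theo}\label{KZanswer}
Let $d \geq 2$ and $r \in \N$. There is an integer $R(d,r)$ with the following property. Let $G$ be an abelian group and $\K$ be a field. Assume that:
\begin{enumerate}[(a)]
\item Either $S$ is the space of all forms of degree $d$ over $\K$, and the characteristic of $\K$ is $0$ or greater than $d$;
\item Or $S$ is the space of all $d$-linear forms over $\K$, and $\K$ is arbitrary.
\end{enumerate}
Then, for every map $f : G \rightarrow S$ that satisfies $\astr\,\delta f \leq r$ everywhere, there is a homomorphism $h : G \rightarrow S$ such that $\astr(f-h) \leq R(d,r)$ everywhere.
\end{theo}

\subsection{A lemma}

We need to compare ranks over a field and over an extension of it. The next lemma is not new: for the strength and the partition rank, see \cite{BDLZ}, where polynomial bounds are obtained.
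We include a short proof, which is modelled on the use of derivations in \cite{ESS1}.

\begin{lemma}\label{descent}
For all $\bfd$ and $r$, there is an integer $r'$ with the following property. Let $\K$ be a field whose characteristic is $0$ or greater than each of $d_1,\dots,d_m$.
If $P \in S_\bfd(\K)$ has rank at most $r$ over some extension of $\K$, then $\rk P \leq r'$.
\end{lemma}

\begin{proof}
Assume the contrary, and take the ultraproduct of a sequence of counter-examples. We obtain a field extension $\K \subset \LL$, the corresponding rings $R \subset R'$ from Section \ref{reduction},
with respective irrelevant ideals $\frm$ and $\frn$, and an element of $R_\bfd$ that belongs to $\frn^2$ but not to $\frm^2$.
Denote by $\calB_\lambda$ the set of all elements of $\calB$ with degree $\lambda$. In order to reach a contradiction, it suffices to prove that $\calB_\lambda$ is linearly independent over $\LL$ modulo $\frn^2$
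whenever $0<\lambda \leq \bfd$. We do so by induction on $|\lambda|$.

By a partial derivative, we mean an ultraproduct of derivatives with respect to variables of one group. It is a derivation of $R'$ that maps $R$ into itself.
By Euler's identity, a homogeneous element whose degree is non-zero and at most $\bfd$ vanishes as soon as all its partial derivatives do.

By the induction hypothesis, the union $\calC$ of the sets $\calB_{\lambda'}$ with $\lambda'<\lambda$ extends to a set $\calB'$ of homogeneous elements that lifts a basis of $\frn/\frn^2$.
By Theorem \ref{ESStheo}, $R'$ is the polynomial ring $\LL[\calB']$. Let $Q$ be an $\LL$-linear combination of elements of $\calB_\lambda$, and assume that $Q \in \frn^2$.
Then, the elements of $\calB'$ that occur in $Q$ have degree less than $\lambda$. Moreover, the partial derivatives of $Q$, and those of the elements of $\calC$, belong to $\LL[\calC]$.

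Assume that some element of $\calB' \setminus \calC$ occurs in $Q$, and choose one of them, say $b$, with the greatest total degree.
Write $Q=a_\ell b^\ell+\cdots+a_0$, where $\ell \geq 1$, $a_\ell \neq 0$ and $b$ does not occur in the $a_i$'s.
For every partial derivative $\partial$, the element $b$ occurs in none of $\partial Q$, $\partial b$ and $\partial a_i$.
The coefficient of $b^\ell$ in $\partial Q$ yields $\partial a_\ell=0$. Hence, $a_\ell$ is a scalar, and it follows that $\ell \geq 2$.
The coefficient of $b^{\ell-1}$ then yields $\partial(\ell a_\ell b+a_{\ell-1})=0$ for all $\partial$, whence $\ell a_\ell b+a_{\ell-1}=0$.
This is absurd: as $\ell \leq \max_i d_i$, we have $\ell \neq 0$ in $\LL$.

Thus, $Q \in \LL[\calC]$. The monomials in the elements of $\calB$ are linearly independent over $\K$, and hence over $\LL$ by \L o\'s's theorem. Therefore, all the coefficients of $Q$ on $\calB_\lambda$ are zero.
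\end{proof}

\subsection{Proof of Theorem \ref{KZanswer}}

We have $S=S_\bfd(\K)$, with $\bfd=(d)$ in case (a) and $\bfd=(1,\dots,1)$ in case (b). In both cases, Lemma \ref{descent} and Theorem \ref{maintheo} apply to $\K$.
The values of $\delta f$ have rank at most $2^d r$ over an algebraic closure of $\K$: in case (b), this is seen by taking the component of degree $(1,\dots,1)$ in each product.
By Lemma \ref{descent}, $f$ is an $r'$-approximate homomorphism for some $r'$ that depends only on $d$ and $r$. By Theorem \ref{maintheo}, it is $C(\bfd,r')$-close to a homomorphism $h : G \rightarrow S$.
Since $\astr\, P \leq \rk P$ for all $P \in S$, the proof is complete.

\begin{thebibliography}{99}

\bibitem{AH}
T. Ananyan, M. Hochster,
{Small subalgebras of polynomial rings and Stillman's conjecture.}
J. Amer. Math. Soc. {\bf 33} (2020), 291--309.

\bibitem{BTZ}
V. Bergelson, T. Tao, T. Ziegler,
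{An inverse theorem for the uniformity seminorms associated with the action of $\F_p^\infty$.}
Geom. Funct. Anal. {\bf 19} (2010), 1539--1596.

\bibitem{BDLZ}
A. Bik, J. Draisma, A. Lampert, T. Ziegler,
{Strength and partition rank under limits and field extensions.}
Preprint (2025).

\bibitem{BLR}
M. Blum, M. Luby, R. Rubinfeld,
{Self-testing/correcting with applications to numerical problems.}
J. Comput. System Sci. {\bf 47} (1993), 549--595.

\bibitem{DESTV}
J. Draisma, R. H. Eggermont, T. Seynnaeve, N. Tairi, E. Ventura,
{Quasihomomorphisms from the integers into Hamming metrics.}
arXiv:2204.08392.

\bibitem{ElekSzegedy}
G. Elek, B. Szegedy,
{A measure-theoretic approach to the theory of dense hypergraphs.}
Adv. Math. {\bf 231} (2012), 1731--1772.

\bibitem{ESS1}
D. Erman, S. V Sam, A. Snowden,
{Big polynomial rings and Stillman's conjecture.}
Invent. Math. {\bf 218} (2019), 413--439.

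\bibitem{ESS2}
D. Erman, S. V Sam, A. Snowden,
{Big polynomial rings with imperfect coefficient fields.}
Michigan Math. J. {\bf 70} (2021), 649--672.

\bibitem{GM}
W. T. Gowers, L. Mili\'cevi\'c,
{An inverse theorem for Freiman multi-homomorphisms.}
arXiv:2002.11667.

\bibitem{Kazhdan}
D. Kazhdan,
{On $\eps$-representations.}
Israel J. Math. {\bf 43} (1982), 315--323.

\bibitem{KZ}
D. Kazhdan, T. Ziegler,
{Approximate cohomology.}
Selecta Math. (N.S.) {\bf 24} (2018), 499--509. Statements are numbered as in arXiv:1702.01308.

\bibitem{Loeb}
P. A. Loeb,
{Conversion from nonstandard to standard measure spaces and applications in probability theory.}
Trans. Amer. Math. Soc. {\bf 211} (1975), 113--122.

\bibitem{Naslund}
E. Naslund,
{The partition rank of a tensor and $k$-right corners in $\F_q^n$.}
J. Combin. Theory Ser. A {\bf 174} (2020), 105190.

\bibitem{dSPquasi}
C. de Seguins Pazzis,
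{Quasi-range-compatible affine maps on large operator spaces.}
arXiv:1505.02315.

\bibitem{dSPRC1}
C. de Seguins Pazzis,
{Range-compatible homomorphisms on matrix spaces.}
arXiv:1307.3574.

\bibitem{STV}
T. Seynnaeve, N. Tairi, A. Vargas,
{One-quasihomomorphisms from the integers into symmetric matrices.}
arXiv:2302.01611.

\bibitem{TZ}
T. Tao, T. Ziegler,
{The inverse conjecture for the Gowers norm over finite fields via the correspondence principle.}
Anal. PDE {\bf 3} (2010), 1--20.

\end{thebibliography}
\end{document}
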